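\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{The Shannon Capacity of Triangular Graphs up to $O(1/n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Shannon capacity of the triangular graph $T_n$, the complement
of the Kneser graph $KG(n,2)$, up to an additive error $O(1/n)$:
for every odd $n\ge 13$ it lies between $n/2-1/(2n-22)$ and $n/2$.
For $n=13$ and for every odd $n\ge17$, it is strictly larger than the capacity of the cycle $C_n$.
We also show that, for odd $n$ and $1\le d=o(n)$, an optimal packing of
$\{1,\ldots,n\}^d$ by products of two-element sets leaves a fraction $(1+o(1))/n$ of the points uncovered.
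\end{abstract}

\section{Introduction}

The vertices of the triangular graph $T_n$ are the two-element subsets of an $n$-element set,
and two distinct subsets are adjacent if they intersect.
Thus $T_n$ is the line graph of $K_n$ and the complement of the Kneser graph $KG(n,2)$.
An independent set in its $d$th strong power is a family of pairwise disjoint
$2\times\cdots\times2$ subboxes of $\{1,\ldots,n\}^d$.
The Shannon capacity $\Theta(T_n)$ is the exponential growth rate, as $d\to\infty$,
of the largest size of such a family \cite{Sha}.

Lov\'asz \cite{Lov} found the capacity of every Kneser graph.
The complement of $KG(n,r)$ has capacity $n/r$ if $r$ divides $n$,
but in general its capacity is unknown.
The first open case is $T_n$ with odd $n\ge5$,
which was studied by Kizhakkepallathu, \"Osterg{\aa}rd, and Popa \cite{KOP}.
Here the volume bound and the Lov\'asz number both give $\Theta(T_n)\le n/2$.
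Most lower bounds come from the inequality $\Theta(T_n)\ge\Theta(C_n)$,
which holds because the cycle $C_n$ is an induced subgraph of $T_n$.
The closest earlier results are as follows.
\begin{itemize}
\item Baumert, McEliece, Rodemich, Rumsey, Stanley, and Taylor \cite{BMR} proved that
$\alpha(C_n^d)=(n^d-n^{d-1})/2^d$ if $n\equiv1\pmod{2^d}$.
Since this requires $d<\log_2n$, the resulting bound on the capacity
is at least $1/(2\log_2 n)$ below $n/2$.
\item Bohman \cite{Boh} proved that $n/2-\Theta(C_n)\to0$.
Buys, Polak, and Zuiddam \cite{BPZ} extended this theorem to all fraction graphs by means of lattice packings.
\item For individual small $n$, there are bounds on $\Theta(T_n)$ in \cite{KOP}
and recent improvements for $\Theta(C_n)$; see, e.g., \cite{BPZ2,IRCR}.
\end{itemize}
As far as we know, no estimate of $n/2-\Theta(T_n)$ of smaller order than $1/\log n$ was available
for any infinite set of odd $n$,
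and the inequality $\Theta(T_n)\ge\Theta(C_n)$ was not known to be strict for any $n$.

We prove that $n/2-\Theta(T_n)\le(1+o(1))/(2n)$.
No construction inside the powers of $C_n$ can achieve this, because Lov\'asz \cite{Lov} showed that, for odd $n$,
\begin{equation}\label{eq:lov}
\Theta(C_n)\le\vartheta(C_n)=\frac{n\cos(\pi/n)}{1+\cos(\pi/n)}
=\frac n2-\frac n2\tan^2\frac{\pi}{2n}<\frac n2-\frac{\pi^2}{8n}.
\end{equation}
So the two capacities differ for all large odd $n$.
We do not determine $\Theta(T_n)$ exactly; in particular, we do not know whether it equals $n/2$ for some odd $n$.

The proof merges two coordinates into one.
The Cayley table of a dihedral group lets two coordinates with $n$ symbols each
imitate a single coordinate with $n-4$ symbols,
while only one of the $n^2$ pairs of symbols is wasted.
The new coordinate keeps enough structure for the step to be repeated.

Section~\ref{s:def} contains the definitions.
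In \S\ref{s:main} we state the results and reduce them to Lemmas~\ref{l:model}--\ref{l:num}.
These are proved in \S\S\ref{s:model}--\ref{s:num}.

\section{Main definitions}\label{s:def}

All graphs are finite and simple, and $\alpha$ denotes the independence number.

\begin{definition}
The \emph{strong power} $G^d$ of a graph $G$ has vertex set $V(G)^d$.
Two distinct tuples are adjacent in it if their entries are equal or adjacent in every position.
The \emph{Shannon capacity} of $G$ is $\Theta(G)=\sup_{d\ge1}\alpha(G^d)^{1/d}$.
\end{definition}

We work with line graphs, for which the following language is more convenient.

\begin{definition}
Let $\Gamma$ be a graph with $n\ge1$ vertices.
A \emph{$d$-box over $\Gamma$} is a set $e_1\times\cdots\times e_d\subseteq V(\Gamma)^d$,
where each $e_i$ is an edge of $\Gamma$, regarded as a two-element set.
A \emph{packing} is a family of pairwise disjoint $d$-boxes.
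Let $a_d(\Gamma)$ be the largest size of a packing, with $a_0(\Gamma)=1$, and put
$$
c(\Gamma)=\sup_{d\ge1}a_d(\Gamma)^{1/d},\qquad
u_d(\Gamma)=1-\frac{2^d a_d(\Gamma)}{n^d}.
$$
\end{definition}

So $u_d(\Gamma)$ is the fraction of points left uncovered by an optimal packing.
Two boxes are disjoint exactly when their edges are disjoint in some position. Hence
$$a_d(K_n)=\alpha(T_n^d),\qquad c(K_n)=\Theta(T_n).$$
The next facts are standard.

\begin{proposition}\label{p:basic}
Let $\Gamma$ have $n$ vertices.
\begin{itemize}
\item[\rm(a)] $0=u_0(\Gamma)\le u_1(\Gamma)\le u_2(\Gamma)\le\cdots$, and $c(\Gamma)\le n/2$.
If $n$ is odd, then $u_1(\Gamma)\ge1/n$.
\item[\rm(b)] If $0<\theta<c(\Gamma)$, then there is $\delta>0$ such that
$a_d(\Gamma)\ge\delta\theta^d$ for all $d\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Cut $V(\Gamma)^{d+1}$ into $n$ layers according to the last coordinate.
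Every $(d+1)$-box meets two layers, and every layer meets at most $a_d(\Gamma)$ boxes of a packing.
Thus $2a_{d+1}(\Gamma)\le n\,a_d(\Gamma)$, which gives the first two assertions.
If $n$ is odd, every matching misses a vertex.

(b) The graph $\Gamma$ has an edge, so $a_d(\Gamma)\ge1$ for all $d$.
A product of packings is a packing, so $a_{d+d'}(\Gamma)\ge a_d(\Gamma)a_{d'}(\Gamma)$.
By Fekete's lemma, $a_d(\Gamma)^{1/d}\to c(\Gamma)$, and the assertion follows.
\end{proof}

The following notion describes how $s$ coordinates over one graph can imitate one coordinate over another.

\begin{definition}\label{d:model}
Let $\Gamma$ and $\Delta$ be graphs, and let $s,p,q$ be positive integers.
An \emph{$(s,p,q)$-model of $\Delta$ over $\Gamma$} consists of pairwise disjoint subsets
$W$ and $V_g$, $g\in V(\Delta)$, of $V(\Gamma)^s$ such that
\begin{itemize}
\item[(A)] $W$ is a disjoint union of $p$ $s$-boxes over $\Gamma$;
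\item[(B)] $|V_g|=2^{s-1}q$ for every vertex $g$ of $\Delta$;
\item[(C)] for every edge $\{g,h\}$ of $\Delta$, the set $V_g\cup V_h$ is a disjoint union of $q$ $s$-boxes over $\Gamma$.
\end{itemize}
The \emph{waste} of the model is the fraction of the points of $V(\Gamma)^s$ that lie neither in $W$ nor in any $V_g$.
\end{definition}

Our recursion runs through the following spanning subgraphs of $K_{4k+1}$.

\begin{definition}\label{d:gamma}
For $k\ge0$, the vertex set of $\Gamma_k$ is the disjoint union $A\cup B\cup\{\infty\}$, where $|A|=|B|=2k$.
Its edges are all pairs joining $B$ to $A\cup\{\infty\}$,
together with a perfect matching of $A$ and a perfect matching of $B$.
\end{definition}

In particular, $\Gamma_0$ is a single vertex, and $c(\Gamma_0)=0$.
The two matchings cover every vertex except $\infty$, so
\begin{equation}\label{eq:u1}
u_1(\Gamma_k)=\frac1{4k+1}.
\end{equation}

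\section{Main result}\label{s:main}

Define the numbers $t_k$ by
\begin{equation}\label{eq:t}
t_0=0,\qquad t_k=\sqrt{5k+2k\,t_{k-1}}\quad(k\ge1).
\end{equation}

\begin{theorem}\label{th:main}
For every $k\ge1$ we have $\Theta(T_{4k+1})\ge t_k$ and $\Theta(T_{4k+3})\ge t_k+1$.
For every odd $n\ge13$,
$$
\frac n2-\frac1{2n-22}\le\Theta(T_n)\le\frac n2 .
$$
\end{theorem}

\begin{corollary}\label{c:cycle}
For $n=13$ and for every odd $n\ge17$, we have
$\Theta(T_n)>\vartheta(C_n)\ge\Theta(C_n)$.
\end{corollary}

The table shows the first values, truncated to three decimals,
together with three of the bounds obtained in \cite{KOP}.
\begin{center}
\begin{tabular}{l|ccccccc}
$n$ & 9 & 11 & 13 & 15 & 17 & 19 & 21\\ \hline
Theorem~\ref{th:main} & 4.352 & 5.352 & 6.412 & 7.412 & 8.443 & 9.443 & 10.461\\
\cite{KOP} & & & 6.283 & 7.276 & & & 10.342\\
$\vartheta(C_n)$ & 4.360 & 5.386 & 6.404 & 7.417 & 8.427 & 9.434 & 10.441
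\end{tabular}
\end{center}

For odd $n$, every packing leaves a hole in each axis-parallel line.
The packings of \cite{BMR} quoted above have exactly one hole per line, but they need $d<\log_2n$.
The second theorem shows that an average of $1+o(1)$ holes per line suffices whenever $d=o(n)$.

\begin{theorem}\label{th:pack}
Let $n$ be odd, let $d\ge1$, and suppose that $m=n-4\lceil\log_2d\rceil-2$ is positive. Then
$$
1-\frac1m-\frac{2d}{m^2}\le\frac{\alpha(T_n^d)}{(n/2)^d}\le1-\frac1n .
$$
In particular, $u_d(K_n)=(1+o(1))/n$ if $n\to\infty$ through odd values and $1\le d=o(n)$.
\end{theorem}

These statements follow from three lemmas. The first contains the construction.

\begin{lemma}[merging two coordinates]\label{l:model}
For every $k\ge1$, there is a $(2,5k,2k)$-model of $\Gamma_{k-1}$ over $\Gamma_k$.
Its waste is $(4k+1)^{-2}$.
\end{lemma}

The second turns models into packings.
Its proof adapts Shannon's argument \cite{Sha} that capacity is superadditive under disjoint union.

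\begin{lemma}[substitution]\label{l:sub}
Suppose that there is an $(s,p,q)$-model of $\Delta$ over $\Gamma$ with waste $\varepsilon$. Then
\begin{itemize}
\item[\rm(a)] $c(\Gamma)^s\ge p+q\,c(\Delta)$;
\item[\rm(b)] $u_{sd}(\Gamma)\le u_d(\Delta)+d\varepsilon$ for every $d\ge1$.
\end{itemize}
\end{lemma}

The third estimates the sequence (\ref{eq:t}).

\begin{lemma}[the recurrence]\label{l:num}
Put $\gamma_k=(4k+1)/2-t_k$. Then $\gamma_3<0.089$, and $\gamma_k\le1/(8k-16)$ for every $k\ge3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{l:model} and~\ref{l:sub}(a), we have
$c(\Gamma_k)^2\ge5k+2k\,c(\Gamma_{k-1})$.
By induction, $c(\Gamma_k)\ge t_k$.
Since $\Gamma_k$ is a subgraph of $K_{4k+1}$, this gives $\Theta(T_{4k+1})\ge t_k$.

Now place $\Gamma_k$ on $4k+1$ vertices of $K_{4k+3}$.
Let $W$ consist of the two remaining vertices, and let $V_g=\{g\}$ for $g\in V(\Gamma_k)$.
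This is a $(1,1,1)$-model of $\Gamma_k$ over $K_{4k+3}$ with waste $0$.
By Lemma~\ref{l:sub}(a), $\Theta(T_{4k+3})\ge t_k+1$.

In both cases, with $k=\lfloor n/4\rfloor$, we have obtained
\begin{equation}\label{eq:gap}
\Theta(T_n)\ge \frac n2-\gamma_k .
\end{equation}
If $n\ge13$, then $k\ge3$ and $8k-16\ge2n-22>0$, so Lemma~\ref{l:num} gives the stated lower bound.
The upper bound is in Proposition~\ref{p:basic}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cycle}]
By (\ref{eq:lov}) and (\ref{eq:gap}), it is enough to check that $n\gamma_k<\pi^2/8=1.233\ldots$,
where $k=\lfloor n/4\rfloor$.
For $n=13$, Lemma~\ref{l:num} gives $n\gamma_k<13\cdot0.089<1.16$.
For $n\ge17$ we have $k\ge4$, and the same lemma gives
$n\gamma_k\le(4k+3)/(8k-16)\le19/16<1.19$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pack}]
The upper bound is in Proposition~\ref{p:basic}(a).
For the lower bound, put $k=\lfloor n/4\rfloor$ and $\ell=\lceil\log_2d\rceil$.
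Then $4(k-\ell)+1\ge m\ge1$, so $k\ge\ell$.

We have $u_d(K_n)\le u_d(\Gamma_k)$.
For $n=4k+1$, this holds because $\Gamma_k$ is a spanning subgraph of $K_n$.
For $n=4k+3$, it follows from Lemma~\ref{l:sub}(b) and the $(1,1,1)$-model above.

For $i=1,\ldots,\ell$, Lemmas~\ref{l:model} and~\ref{l:sub}(b) give
$$
u_{2^i}(\Gamma_{k-\ell+i})\le u_{2^{i-1}}(\Gamma_{k-\ell+i-1})+\frac{2^{i-1}}{m^2}.
$$
Adding these inequalities and using Proposition~\ref{p:basic}(a) and (\ref{eq:u1}), we get
\[
u_d(K_n)\le u_{2^\ell}(\Gamma_k)\le u_1(\Gamma_{k-\ell})+\frac{2^\ell-1}{m^2}\le\frac1m+\frac{2d}{m^2}.\qedhere
\]
\end{proof}

\begin{remark}
For odd $n\ge13$ and every $r\ge1$, the capacity of the complement of $KG(rn,2r)$
also lies between $n/2-1/(2n-22)$ and $n/2$.
Indeed, splitting the ground set into $n$ blocks of size $r$ exhibits $T_n$ as an induced subgraph,
and the volume bound is again $n/2$.
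Our construction does not treat the complements of $KG(N,R)$ for which $2N/R$ is not an integer.
\end{remark}

\section{Proof of Lemma~\ref{l:model}}\label{s:model}

Fix $k\ge1$, and let
$$D=\langle\rho,\sigma\mid\rho^{2k}=\sigma^2=1,\ \sigma\rho\sigma=\rho^{-1}\rangle$$
be the dihedral group of order $4k$ (the Klein four-group if $k=1$). Put
$$A=\langle\rho\rangle,\qquad B=A\sigma,\qquad z=\rho^k,\qquad S=B\cup\{z\}.$$
The element $z$ is central. Every element of $S$ is an involution, and $S$ is closed under conjugation.

We realize $\Gamma_k$ on the set $D\cup\{\infty\}$.
Join $x,y\in D$ if $x^{-1}y\in S$, and join $\infty$ to every element of $B$.
This is the graph of Definition~\ref{d:gamma}:
the condition $x^{-1}y\in B$ says that one of $x,y$ lies in $A$ and the other in $B$,
and the pairs $\{x,xz\}$ form perfect matchings of $A$ and of $B$.

In this section, a box is a $2$-box over $\Gamma_k$. For $g\in D$, put
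$$V_g=\{(x,xg): x\in D\}.$$
These sets partition $D^2$, and each has $4k$ elements.
The first proposition rests on the familiar fact that involutions produce $2\times2$ subsquares in a Cayley table.

\begin{proposition}\label{p:two}
If $g,h\in D$ are adjacent in $\Gamma_k$, then $V_g\cup V_h$ is a disjoint union of $2k$ boxes.
\end{proposition}

\begin{proof}
The element $w=hg^{-1}=g(g^{-1}h)g^{-1}$ belongs to $S$.
Hence $w^2=1$, $wg=h$, and $wh=g$.
The group $D$ is the disjoint union of $2k$ left cosets $\{x,xw\}$.
The points of $V_g\cup V_h$ whose first coordinate lies in such a coset are
$$(x,xg),\quad(x,xh),\quad(xw,xwg)=(xw,xh),\quad(xw,xwh)=(xw,xg).$$
They form the set $\{x,xw\}\times\{xg,xh\}$.
Both factors are edges of $\Gamma_k$, because $w\in S$ and $(xg)^{-1}xh=g^{-1}h\in S$.
\end{proof}

It remains to cover the points that have exactly one coordinate equal to $\infty$.
For this we give up three of the sets $V_g$.
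Consider the subgroup
$$Q=\{1,z,\sigma,\sigma z\}.$$
It has $k$ left cosets. For each of them, say $P$, put
$$W_P=(P\cup\{\infty\})^2\setminus\bigl(V_\sigma\cup\{(\infty,\infty)\}\bigr).$$
Enlarging subsquares by one common new point is a device known from the
singular direct product of quasigroups \cite{Sad}.
The five boxes in the next proof are Shannon's five-word code for the pentagon \cite{Sha},
with different labelings of the pentagon in the two coordinates.

\begin{proposition}\label{p:five}
Every set $W_P$ is a disjoint union of five boxes.
\end{proposition}

\begin{proof}
Write $P=\{a,a',b,b'\}$, where $a\in A$, $a'=az$, $b=a\sigma$, and $b'=a'\sigma$.
Then $a,a'\in A$ and $b,b'\in B$. The points of $V_\sigma$ in $P^2$ are
$(a,b)$, $(b,a)$, $(a',b')$, and $(b',a')$. Consider the sets
\begin{gather*}
X_1=\{\infty,b\}\times\{b,a'\},\qquad
X_2=\{b,a\}\times\{\infty,b'\},\qquad
X_3=\{a,a'\}\times\{a,a'\},\\
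X_4=\{a',b'\}\times\{\infty,b\},\qquad
X_5=\{\infty,b'\}\times\{a,b'\}.
\end{gather*}
Each factor either joins $B$ to $A\cup\{\infty\}$ or equals $\{a,az\}$, so these sets are boxes.
In the following array, rows give the first coordinate, and the entry $i$ marks the points of $X_i$:
$$
\begin{array}{c|ccccc}
 &\infty&b&a&a'&b'\\ \hline
\infty&\cdot&1&5&1&5\\
b&2&1&\cdot&1&2\\
a&2&\cdot&3&3&2\\
a'&4&4&3&3&\cdot\\
b'&4&4&5&\cdot&5
\end{array}
$$
The boxes are disjoint, and the five unmarked points are $(\infty,\infty)$ and the four points of $V_\sigma\cap P^2$.
\end{proof}

The sets $V_g$ that survive are those indexed by
$$U=(D\setminus Q)\cup\{\sigma\}.$$
The next proposition is the reason why the construction can be iterated.

\begin{proposition}\label{p:self}
The subgraph $\Delta$ of $\Gamma_k$ induced by $U$ is isomorphic to $\Gamma_{k-1}$.
\end{proposition}

\begin{proof}
The sets $A\setminus Q$ and $B\setminus Q$ have $2k-2$ elements each, and all edges between them are present.
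Both sets are closed under multiplication by $z$, so each induces a perfect matching.
The vertex $\sigma\in B$ is adjacent to all of $A\setminus Q$.
It has no neighbor in $B\setminus Q$, since $\sigma z\in Q$.
So we obtain $\Gamma_{k-1}$, with $\sigma$ in the role of $\infty$,
with $A\setminus Q$ in the role of $B$, and with $B\setminus Q$ in the role of $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:model}]
Let $W$ be the union of the $k$ sets $W_P$.
We check that $W$ and the sets $V_g$, $g\in U$, form a model of the graph $\Delta\cong\Gamma_{k-1}$ of Proposition~\ref{p:self}.

For different cosets $P$ and $P'$, the squares $(P\cup\{\infty\})^2$ and $(P'\cup\{\infty\})^2$
have only the point $(\infty,\infty)$ in common.
Hence the sets $W_P$ are pairwise disjoint, and Proposition~\ref{p:five} gives (A) with $p=5k$.

The sets $V_g$ are pairwise disjoint, and $V_\sigma$ is disjoint from $W$ by definition.
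If $g\notin Q$, then $x$ and $xg$ lie in different left cosets of $Q$, so $V_g$ is disjoint from $W$ as well.

Condition (B) holds with $q=2k$ because $|V_g|=4k$, and (C) is Proposition~\ref{p:two}.
Finally, the model occupies
$$20k+4k(4k-3)=(4k+1)^2-1$$
points, so its waste is $(4k+1)^{-2}$.
\end{proof}

\section{Proof of Lemma~\ref{l:sub}}\label{s:sub}

Both parts of the lemma come from one inequality.

\begin{proposition}\label{p:binom}
If there is an $(s,p,q)$-model of $\Delta$ over $\Gamma$, then, for every $d\ge1$,
\begin{equation}\label{eq:binom}
a_{sd}(\Gamma)\ge\sum_{j=0}^d\binom dj p^{d-j}q^j\,a_j(\Delta).
\end{equation}
\end{proposition}

\begin{proof}
Fix a partition $\mathcal W$ of $W$ into $p$ boxes.
For every edge $e=\{g,h\}$ of $\Delta$, fix a partition $\mathcal V_e$ of $V_g\cup V_h$ into $q$ boxes.
For every $J\subseteq\{1,\ldots,d\}$, fix a packing $\mathcal P_J$ of $a_{|J|}(\Delta)$ boxes over $\Delta$,
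with positions indexed by $J$. For $J=\varnothing$, it consists of the empty product.

Make the following choices:
\begin{itemize}
\item a set $J\subseteq\{1,\ldots,d\}$ and a box $\prod_{i\in J}e_i\in\mathcal P_J$;
\item a box $Y_i\in\mathcal V_{e_i}$ for each $i\in J$, and a box $Y_i\in\mathcal W$ for each $i\notin J$.
\end{itemize}
Each choice gives an $sd$-box $Y_1\times\cdots\times Y_d$ over $\Gamma$,
and the number of choices is the right-hand side of (\ref{eq:binom}).
Take two different choices, and mark the second with primes.
We must find $i$ with $Y_i\cap Y'_i=\varnothing$.

\emph{Case} 1: $J\ne J'$.
Take $i$ in the symmetric difference of $J$ and $J'$.
One of $Y_i$, $Y_i'$ lies in $W$, and the other lies in $\bigcup_gV_g$. So they are disjoint.

\emph{Case} 2: $J=J'$, and the boxes chosen from $\mathcal P_J$ are different.
These boxes are disjoint, so $e_i\cap e'_i=\varnothing$ for some $i\in J$.
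Then $Y_i\subseteq\bigcup_{g\in e_i}V_g$ and $Y'_i\subseteq\bigcup_{g\in e'_i}V_g$ are disjoint.

\emph{Case} 3: $J=J'$, and the same box is chosen from $\mathcal P_J$.
Then, for some $i$, the boxes $Y_i$ and $Y'_i$ are different members of the same partition. So they are disjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sub}]
(a) The term $j=0$ of (\ref{eq:binom}) gives $c(\Gamma)^s\ge p$, which suffices if $c(\Delta)=0$.
Otherwise, take $0<\theta<c(\Delta)$.
By Proposition~\ref{p:basic}(b) and (\ref{eq:binom}), there is $\delta>0$ such that
$$c(\Gamma)^{sd}\ge a_{sd}(\Gamma)\ge\delta(p+q\theta)^d$$
for all $d\ge1$. Take $d$th roots, let $d\to\infty$, and then let $\theta\to c(\Delta)$.

(b) Let $\Gamma$ have $n$ vertices and $\Delta$ have $n'$ vertices.
The fractions of $V(\Gamma)^s$ occupied by $W$ and by $\bigcup_gV_g$ are
$$x=\frac{2^sp}{n^s},\qquad y=\frac{2^{s-1}q\,n'}{n^s},$$
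and $x+y=1-\varepsilon$.
Multiply (\ref{eq:binom}) by $(2/n)^{sd}$ and substitute $a_j(\Delta)=(n'/2)^j(1-u_j(\Delta))$.
Since $u_j(\Delta)\le u_d(\Delta)$ for $j\le d$ by Proposition~\ref{p:basic}(a), we obtain
\begin{align*}
1-u_{sd}(\Gamma)&\ge\sum_{j=0}^d\binom dj x^{d-j}y^j\bigl(1-u_j(\Delta)\bigr)\\
&\ge(1-\varepsilon)^d\bigl(1-u_d(\Delta)\bigr)\ge1-d\varepsilon-u_d(\Delta).\qedhere
\end{align*}
\end{proof}

\section{Proof of Lemma~\ref{l:num}}\label{s:num}

\begin{proposition}\label{p:half}
For every $k\ge1$, we have $\displaystyle\gamma_k\le\frac{\gamma_{k-1}}2+\frac1{16k}$.
\end{proposition}

\begin{proof}
Substituting $t_{k-1}=(4k-3)/2-\gamma_{k-1}$ into (\ref{eq:t}) gives
\begin{equation}\label{eq:gamma}
\gamma_k\Bigl(\frac{4k+1}2+t_k\Bigr)=\frac{(4k+1)^2}4-t_k^2=\frac14+2k\gamma_{k-1}.
\end{equation}
Since $\gamma_0=1/2$, all $\gamma_k$ are positive.
Also, $t_k\ge2k$ by induction, because $t_{k-1}\ge2k-2$ implies $t_k^2\ge4k^2+k$.
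So the left-hand side of (\ref{eq:gamma}) is at least $4k\gamma_k$, and it remains to divide by $4k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:num}]
From (\ref{eq:t}) we obtain, in turn,
$$t_1>2.236,\quad t_2>4.352,\quad t_3>6.411,\quad t_4>8.443,\quad t_5>10.46 .$$
Thus $\gamma_3<0.089<1/8$, $\gamma_4<0.057<1/16$, and $\gamma_5<0.04<1/24$.
For $k\ge6$, Proposition~\ref{p:half} and induction give
$$\gamma_k\le\frac1{16(k-3)}+\frac1{16k}\le\frac1{8(k-2)}.$$
The last inequality is equivalent to $(2k-3)(k-2)\le2k(k-3)$, that is, to $k\ge6$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMR}
L.~D. Baumert, R.~J. McEliece, E.~Rodemich, H.~C. Rumsey, Jr., R.~Stanley, and H.~Taylor,
\emph{A combinatorial packing problem},
in Computers in Algebra and Number Theory, SIAM--AMS Proc. IV, Amer. Math. Soc., Providence, RI, 1971, pp.~97--108.

\bibitem{Boh}
T.~Bohman,
\emph{A limit theorem for the Shannon capacities of odd cycles}, I and II,
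Proc. Amer. Math. Soc., 131 (2003), pp.~3559--3569, and 133 (2005), pp.~537--543.

\bibitem{BPZ}
P.~Buys, S.~Polak, and J.~Zuiddam,
\emph{A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings},
arXiv:2506.14654, 2025.

\bibitem{BPZ2}
P.~Buys, S.~Polak, and J.~Zuiddam,
\emph{Lean-verified lower bounds for the Shannon capacity of odd cycles},
arXiv:2607.29681, 2026.

\bibitem{IRCR}
N.~Itty, C.~D. Rosin, C.~Carstensen, and D.~Reichman,
\emph{Improved lower bounds for the Shannon capacity of odd cycles},
arXiv:2607.21517, 2026.

\bibitem{KOP}
A.~M. Kizhakkepallathu, P.~R.~J. \"Osterg{\aa}rd, and A.~Popa,
\emph{On the Shannon capacity of triangular graphs},
Electron. J. Combin., 20(2) (2013), \#P27.

\bibitem{Lov}
L.~Lov\'asz,
\emph{On the Shannon capacity of a graph},
IEEE Trans. Inform. Theory, 25 (1979), pp.~1--7.

\bibitem{Sad}
A.~Sade,
\emph{Produit direct-singulier de quasigroupes orthogonaux et anti-ab\'eliens},
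Ann. Soc. Sci. Bruxelles S\'er.~I, 74 (1960), pp.~91--99.

\bibitem{Sha}
C.~E. Shannon,
\emph{The zero error capacity of a noisy channel},
IRE Trans. Inform. Theory, 2(3) (1956), pp.~8--19.

\end{thebibliography}

\end{document}
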